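\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\su}{\mathsf u}
\newcommand{\sq}{\mathsf q}
\newcommand{\ee}{\mathbf e}

\begin{document}
\title[Sharp thresholds for hyperbolized Navier-Stokes equations]{Sharp thresholds between global existence and gradient blow-up for multi-d hyperbolized compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

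\begin{abstract}
We study the model of Hu and Racke for a compressible fluid with Cattaneo's law and a revised Maxwell law in dimension $n=2,3$. We prove that the gradients of temperature and heat flux can blow up while the solution stays arbitrarily close to equilibrium. This holds for every adiabatic exponent, with or without shear viscosity. With Newtonian shear stress, smallness of radial data in $H^s$ guarantees global existence if and only if $s>3/2$. Without symmetry, smallness in $H^s$, $s>n/2+1$, suffices, also if the shear stress is relaxed (off one resonance). For short radial pulses we find the critical slope separating global existence from blow-up.
{\bf AMS classification code}: 35L60, 35B44, 35Q35
\end{abstract}
\maketitle

\section{Introduction}
A compressible, heat conducting fluid in $\R^n$, $n=2,3$, obeys the balance laws
\begin{align}\label{bal}
\begin{cases}
\dot\rho+\rho\di u=0,\\
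\rho\dot u+\nabla p=\di S_1+\nabla S_2,\\
\rho\dot e+p\di u+\di q=S_1:\nabla u+S_2\di u,
\end{cases}
\end{align}
where $\dot f=\partial_tf+u\cdot\nabla f$. As usual, $\rho,u,p,e,q$ are density, velocity, pressure, internal energy and heat flux. The stress is split into a symmetric traceless part $S_1$ and a scalar part $S_2$. Let $\theta$ be the temperature and $\mathbb Du=\nabla u+\nabla u^T-\frac2n\di u\,I_n$. Relaxing the laws of Fourier and Newton as proposed by Cattaneo \cite{Ca} and Yong \cite{Yo}, in Galilean invariant form, gives
\begin{align}\label{rel}
\tau_1\dot q+q+\kappa\nabla\theta=0,\qquad \tau_2\dot S_1+S_1=\mu\mathbb Du,\qquad \tau_3\dot S_2+S_2=\lambda\di u .
\end{align}
The equations of state are
\begin{align}
e&=C_v\theta+\frac{\tau_1|q|^2}{\kappa\rho\theta}+\frac{\tau_2|S_1|^2}{4\mu\rho}+\frac{\tau_3S_2^2}{2\lambda\rho},\label{e}\\
p&=R\rho\theta-\frac{\tau_1|q|^2}{2\kappa\theta}-\frac{\tau_2|S_1|^2}{4\mu}-\frac{\tau_3S_2^2}{2\lambda}.\label{p}
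\end{align}
The constants $R,C_v,\kappa,\lambda,\tau_1,\tau_3$ are positive and otherwise arbitrary, so $\gamma=1+R/C_v$ is any number larger than one. We distinguish three cases:
\[
\text{(I)}\ \ \mu>0,\ \tau_2=0;\qquad \text{(II)}\ \ \mu>0,\ \tau_2>0;\qquad \text{(III)}\ \ \mu=\tau_2=0 .
\]
In case (III) all terms with $S_1$ are omitted. Cases (I) and (III) form the model of Hu and Racke \cite{HR}. They set aside case (II), where even local existence was not available. The terms with $\tau_2$ in \eqref{e}, \eqref{p} are chosen so that their entropy equation remains valid.

We consider the Cauchy problem $U(0)=U_0$ for
\[
U=(\rho-1,u,\theta-1,q,S_2),\qquad\text{with $S_1$ appended in case (II).}
\]
We call $U$ \emph{radial} if it is invariant under the natural action of $O(n)$. Put
\[
k=\frac{\kappa}{\tau_1},\qquad \nu=\frac{2(n-1)}n\mu,\qquad K=R+\frac\lambda{\tau_3}+\frac{\nu}{\tau_2},
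\]
the last term being present in case (II) only. Let $0<c_-<c_+$ be the positive roots of
\begin{align}\label{speeds}
(a^2-K)(C_va^2-k)=R^2a^2 .
\end{align}
Both $K$ and $k/C_v$ lie strictly between $c_-^2$ and $c_+^2$. In case (II) we always assume
\begin{align}\label{nonres}
\mu/\tau_2\neq c_-^2 .
\end{align}
Given the other constants, this excludes one value of $\tau_1$. For that value the system is not strongly hyperbolic in any neighborhood of $U=0$, see Remark \ref{rem:res}.

Hu and Racke \cite{HR} proved two theorems. In case (I), data that are small in $H^3$ have global solutions. In case (III), with $1<\gamma<5/3$, certain data with large velocity and large support do not. The second proof uses averaged quantities and finite propagation speed, so it does not apply to case (I). It also supposes that $\theta,q,S_2$ stay in a fixed range, and so does not tell a loss of regularity from an exit from that range. For the one-dimensional predecessor \cite{HRW} this is discussed in \cite{HR2}, where it is remedied for a modified model.

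Gradient blow-up is known for hyperbolic models in \emph{one} dimension. B\"arlin \cite{Ba} extended the method of John \cite{Jo} to systems with sources, and Freist\"uhler \cite{Fr2} applied this to Ruggeri's equations. The result closest to ours is due to Zhao \cite{Zh}, who treated the fully relaxed one-dimensional version of \eqref{bal}--\eqref{p} for $1<\gamma\le5/3$. Global small solutions of other multi-dimensional relaxations are constructed in \cite{CKX,Fr1,HY}, and Sroczinski \cite{Sr1,Sr2} has developed a small data theory for dissipative hyperbolic systems that need not be symmetric. For the classical equations, implosions were recently constructed in \cite{GH}. We know of no earlier blow-up result for the viscous case (I).

Our first result is on global existence. Part (a) in case (I) with $s=3$ is the theorem of \cite{HR}.

\begin{theorem}\label{th1}
Let $U_0\in H^3$ and $s\le3$, and assume one of the following:
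\begin{itemize}
\item[(a)] case {\rm(I)} or {\rm(II)}, and $s>\frac n2+1$;
\item[(b)] case {\rm(III)}, $U_0$ radial, and $s>\frac n2+1$;
\item[(c)] case {\rm(I)}, $U_0$ radial, and $s>\frac32$.
\end{itemize}
There are $\delta,C>0$, independent of $U_0$, such that for $\|U_0\|_{H^s}\le\delta$ there is a unique solution $U\in C([0,\infty);H^3)$. It satisfies
\begin{align}\label{glob}
\sup_{t\ge0}\|U\|_{H^\sigma}^2+\int_0^\infty\big(\|\nabla U\|_{H^{\sigma-1}}^2+\|(q,S_1,S_2)\|_{H^\sigma}^2\big)\dif t\le C\|U_0\|_{H^\sigma}^2
\end{align}
for $\sigma=s$ and $\sigma=3$, and $\|\nabla U(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{theorem}

Blow-up occurs in all three cases, and needs neither large amplitude nor large support.

\begin{theorem}\label{th2}
In each of the cases {\rm(I)--(III)}, and for every $\delta>0$, there is a radial $U_0\in C_c^\infty(\{|x|<\delta\})$ with $\|U_0\|_{H^{3/2}}\le\delta$ whose classical solution has lifespan $T_*\le\delta$. We have $|U|\le\delta$ on $[0,T_*)\times\R^n$, while for some $c,C>0$ and $t$ close to $T_*$
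\begin{align}\label{rate}
\frac c{T_*-t}\le\|\nabla\theta(t)\|_{L^\infty},\ \|\nabla q(t)\|_{L^\infty}\le\frac C{T_*-t}.
\end{align}
In case {\rm(I)} only $\theta$ and $q$ are perturbed initially, and $|\nabla(\rho,u,S_2)|\le\delta$ on $[0,T_*)\times\R^n$.
\end{theorem}

Thus, \emph{in case {\rm(I)}, smallness of radial data in $H^s$ implies global existence if and only if $s>3/2$}. The data in Theorem \ref{th2} are pulses with radial components
\begin{align}\label{pulse}
v_0(r)=\ep\,\phi\Big(\frac{r-r_0}\ep\Big)\ee,\qquad r=|x|,\quad 0\not\equiv\phi\in C_c^\infty(-1,1).
\end{align}
The constant vector $\ee$ and a damping rate $\beta>0$ are defined in Lemma \ref{lem:gnl}. In case (I), \eqref{pulse} means $\theta_0=1-\ep\sqrt{C_v/k}\,\phi$ and $q_0=-\ep C_v\phi\,x/r$, the other components of $U_0$ being zero, and
\begin{align}\label{betaI}
\beta=\frac1{2\tau_1}+\frac{R^2}{2\nu C_v}.
\end{align}
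For pulses far from the origin we obtain the exact threshold. Note that $\|U_0\|_{H^2}\to\infty$ as $\ep\to0$ on both sides of it.

\begin{theorem}\label{th3}
In each of the cases {\rm(I)--(III)}, take the data \eqref{pulse} with $r_0=\ep^{-1/2}$, and let $s_\phi=\max(-\phi')$. For sufficiently small $\ep$, depending on $\phi$, the following holds.
\begin{itemize}
\item[(a)] If $s_\phi<\beta$, the classical solution is global.
\item[(b)] If $s_\phi>\beta$, it blows up as in \eqref{rate}, and $T_*\to-\beta^{-1}\ln(1-\beta/s_\phi)$ as $\ep\to0$.
\end{itemize}
\end{theorem}

A critical slope of this kind is familiar from the theory of acceleration waves \cite{CG}. Our blow-up proof uses the wave decomposition of John \cite{Jo}, see also \cite{Ho}. In case (I) the velocity carries the influence of the forming singularity instantly to all of space. We control it through the effective viscous flux, cf.\ Hoff \cite{Hf}, by estimates weighted with the time remaining until blow-up. The global existence proof combines the entropy of \cite{HR} with compensating functionals as in \cite{Ka} and, as in \cite{Sr1}, a symbolic symmetrizer. Part (c) of Theorem \ref{th1} rests on a Morawetz estimate. Such estimates were used by Wang \cite{Wa} to reach the sharp regularity in the local theory of radial quasilinear wave equations.

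We do not determine the optimal $s\in[\frac32,\frac n2+1]$ for non-radial data, nor for radial data in cases (II) and (III). The borderline $s_\phi=\beta$ is also left open.

Section 2 contains the entropy equation, local existence and some inequalities. Theorem \ref{th1} is proved in Section 3, and Theorems \ref{th2} and \ref{th3} in Section 4. In Section 5 we show that the symmetry in Theorem \ref{th1}(b) cannot be dropped.

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R^n)$ and $L^\infty(\R^n)$. Further, $f\lesssim g$ means $f\le Cg$, and $f\simeq g$ means $f\lesssim g\lesssim f$. Constants may depend on the parameters of the system. We abbreviate
\[
V=(\rho-1,\theta-1,q,S_2),\quad W=(\theta-1,q),\quad Z=(q,S_1,S_2),\quad h=\rho e_\theta,\quad B=2q/\theta .
\]

\section{Entropy equation, local existence and preliminary inequalities}
\begin{lemma}\label{lem:ent}
For classical solutions, $\eqref{bal}_3$ can be replaced by
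\begin{align}\label{temp}
h\dot\theta-B\cdot\nabla\theta+\theta p_\theta\di u+\di q=Q:=\frac{2|q|^2}{\kappa\theta}+\frac{|S_1|^2}{2\mu}+\frac{S_2^2}\lambda .
\end{align}
Moreover,
\begin{align}\label{ent}
\partial_t\eta+\di\Psi+\frac{|q|^2}{\kappa\theta^2}+\frac{|S_1|^2}{2\mu\theta}+\frac{S_2^2}{\lambda\theta}=0,
\end{align}
where $\Psi=(\eta+p-R-S_2)u-S_1u+(1-\theta^{-1})q$ and
\begin{align*}
\eta={}&C_v\rho(\theta-\ln\theta-1)+R(\rho\ln\rho-\rho+1)+\tfrac12\rho|u|^2\\
&+\Big(1-\frac1{2\theta}\Big)\frac{|q|^2}{k\theta}+\frac{\tau_2|S_1|^2}{4\mu}+\frac{\tau_3S_2^2}{2\lambda}.
\end{align*}
\end{lemma}
\begin{proof}
For $\tau_2=0$ this is in \cite{HR}. In general, \eqref{rel} gives
\[
\rho\Big(\frac{\tau_2|S_1|^2}{4\mu\rho}\Big)^{\textstyle\cdot}-\frac{\tau_2|S_1|^2}{4\mu}\di u=S_1:\nabla u-\frac{|S_1|^2}{2\mu},
\]
and similarly for $S_2$. Inserting this and the equation for $q$ into $\eqref{bal}_3$ yields \eqref{temp}. For $\eta_0=C_v\ln\theta-R\ln\rho+|q|^2/(2k\rho\theta^2)$ we then find
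\[
\rho\dot\eta_0=\frac{h\dot\theta+\theta p_\theta\di u}\theta+\frac{q\cdot\dot q}{k\theta^2}=-\di\frac q\theta+\frac Q\theta-\frac{|q|^2}{\kappa\theta^2}.
\]
Since $\eta=\rho(e+\frac12|u|^2-\eta_0-C_v-R)+R$, conservation of mass and energy gives \eqref{ent}.
\end{proof}

From now on all solutions satisfy $|U|\le\delta_0$, with a small constant $\delta_0$ that is decreased finitely many times. Then $\eta\simeq|U|^2$ and
\begin{align}\label{L2}
\ddt\int\eta\dif x+c\|Z\|^2\le0 .
\end{align}
We have $|\Psi|\lesssim\eta+|S_1||u|$ in case (I), and $|\Psi|\lesssim\eta$ otherwise. Since $\|\mathbb Du\|^2\ge2\|\nabla u\|^2$, in case (I) the Sobolev norms of $Z$ control those of $\nabla u$.

In cases (II) and (III) the system reads $\partial_tU+u\cdot\nabla U+A(U,\nabla)U+LU=\mathbf Q$. Here $L$ is the constant diagonal damping matrix, and $\mathbf Q$ has the single component $Q/h$. For $|\xi|=1$, the symbol $A(U,\xi)$ maps a vector $U'$ to
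\begin{multline}\label{symb}
\Big(\rho\,\xi\cdot u',\ \ \frac{(p'-S_2')\xi-S_1'\xi}\rho,\ \ \frac{\xi\cdot(\theta p_\theta u'+q'-B\theta')}h,\ \ k\theta'\xi,\\
-\frac\lambda{\tau_3}\xi\cdot u',\ \ -\frac\mu{\tau_2}\big(\xi\otimes u'+u'\otimes\xi-\tfrac2n\xi\cdot u'I_n\big)\Big),
\end{multline}
where $p'$ is the derivative of $p$ in the direction $U'$. At $U=0$ it is symmetrized by $H_0=\operatorname{diag}(R,1,C_v,k^{-1},\tau_3/\lambda,\tau_2/(2\mu))$.

\begin{lemma}\label{lem:hyp}
In cases {\rm(II)} and {\rm(III)}, the eigenvalues of $A(U,\xi)$ are real, semisimple and of constant multiplicity. There is a smooth symmetric positive definite matrix $H(U,\xi)$, homogeneous of degree $0$ in $\xi$, such that $HA$ is symmetric and $H(0,\xi)=H_0$.
\end{lemma}
\begin{proof}
At $U=0$, an eigenvector for an eigenvalue $a\ne0$ with $u'$ parallel to $\xi$ is determined by a solution of
\begin{align}\label{long}
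(a^2-K)\,\xi\cdot u'=aR\theta',\qquad(C_va^2-k)\theta'=aR\,\xi\cdot u' .
\end{align}
Hence $\pm c_-,\pm c_+$ are eigenvalues. In case (III), \eqref{symb} depends only on $\xi\cdot u'$, $p'-S_2'$, $\theta'$ and $\xi\cdot q'$. So the rank is at most $4$ for every $U$. The four nonzero eigenvalues are simple, hence stay real for small $U$, and the kernel has codimension $4$.

In case (II) the rank is at most $2n+2$, for the same reason. For each $\xi^\perp\perp\xi$, the linear forms $\xi^\perp\cdot u'$ and $\xi^\perp\cdot S_1'\xi$ span an invariant plane of the transpose of $A(U,\xi)$, with eigenvalues $\pm\sqrt{\mu/(\rho\tau_2)}$. Each of these thus has geometric multiplicity at least $n-1$. At $U=0$ they differ from $\pm c_\pm$, by \eqref{nonres} and $\mu/\tau_2<K<c_+^2$. As $2(n-1)+4=2n+2$, we conclude as before.

Finally put $H=\sum_i\Pi_i^TH_0\Pi_i$, where the $\Pi_i(U,\xi)$ are the spectral projections. At $U=0$ these are $H_0$-orthogonal, so $H(0,\xi)=H_0$.
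\end{proof}

\begin{remark}\label{rem:res}
Suppose that \eqref{nonres} fails. Let the only nonzero component of $U$ be $S_1=\ep(\xi\otimes\xi^\perp+\xi^\perp\otimes\xi)$, and let $U'$ be an eigenvector for $a=c_-$. Then \eqref{long} holds with $\ep\,\xi^\perp\cdot u'$ added to the first right-hand side. By \eqref{speeds}, $\xi^\perp\cdot u'=0$, and hence $\xi^\perp\cdot S_1'\xi=0$. So a left eigenvector for $a$ annihilates the whole eigenspace, and $A(U,\xi)$ is not diagonalizable.
\end{remark}

In case (I), the equations for $V$ are symmetric hyperbolic with symmetrizer $\operatorname{diag}(R,h,k^{-1},\tau_3/\lambda)$, and the equation for $u$ is parabolic. The next result is therefore given by \cite{Ka} and \cite[Thm.~3.1]{HR} in case (I). In the other cases it is the local existence theorem for constantly hyperbolic systems \cite[Thms.~2.3 and 10.2]{BS}, see also \cite[Ch.~5]{Ta}.

\begin{proposition}\label{prop:loc}
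Let $m\in\{3,5\}$, $U_0\in H^m$ and $\|U_0\|_\infty\le\delta_0/2$. There is a unique solution $U\in C([0,T];H^m)$ with $|U|<\delta_0$, and with $\nabla u\in L^2(0,T;H^m)$ in case {\rm(I)}. The time $T>0$ depends only on a bound for $\|U_0\|_{H^m}$.
\end{proposition}

By uniqueness, radial data have radial solutions. We shall use the following Moser-type inequalities, cf.\ \cite[Ch.~2]{BCD}. For $\sigma>1$,
\begin{align}\label{moser}
\begin{split}
\|a\nabla f\|_{H^{\sigma-1}}&\lesssim\|a\|_\infty\|\nabla f\|_{H^{\sigma-1}}+\|f\|_\infty\|\nabla a\|_{H^{\sigma-1}},\\
\|af\|_{H^\sigma}&\lesssim\|a\|_\infty\|f\|_{H^\sigma}+\|f\|_\infty\|\nabla a\|_{H^{\sigma-1}},
\end{split}
\end{align}
and $\|\nabla(g(U))\|_{H^{\sigma-1}}\lesssim\|\nabla U\|_{H^{\sigma-1}}$ for smooth $g$.

Let $\Delta_j$, $j\in\mathbb Z$, be Littlewood-Paley projections with radial symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. In Sections 2 and 3 we write $f_j=\Delta_jf$ and $f_{\le l}=f-\sum_{j>l}f_j$. For any sequence of functions $g^{(j)}$ we put
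\[
[g^{(j)}]_\sigma^2=\sum_{j\ge0}4^{j\sigma}\|g^{(j)}\|^2 .
\]
For fixed $0<\alpha<1$ and $-2\le j\le\infty$ we define the weights $\omega_j(x)=1+(|x|+2^{-j})^{\alpha-1}$. For finite $j\le l$ they satisfy
\begin{align}\label{wt}
\omega_j(x)\le(1+2^j|x-x'|)\,\omega_j(x'),\qquad\omega_j\le\omega_l\le2^{l-j}\omega_j,\qquad\omega_j\lesssim2^j .
\end{align}
By the first property, convolution with $2^{jn}\Phi(2^j\cdot)$, for a Schwartz function $\Phi$, is bounded on $L^2$ and $L^\infty$ weighted with a fixed power of $\omega_j$, uniformly in $j$.

\begin{lemma}\label{lem:LP}
{\rm(i)} For $j\ge0$,
\begin{align}\label{comw}
\begin{split}
\|\omega_j^{-1/2}[\Delta_j,a]\nabla f\|\lesssim{}&\|\omega_j^{-1}\nabla a_{\le j-3}\|_\infty\sum_{|i-j|\le2}\|\omega_i^{1/2}f_i\|\\
&+\sum_{l\ge j-2}\|a_l\|\,\|\omega_j^{-1/2}\nabla f_{\le l+4}\|_\infty .
\end{split}
\end{align}
The same holds without weights. In particular, for $\sigma>1$,
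\begin{align}\label{com}
\begin{split}
\big[[\Delta_j,a]\nabla f\big]_\sigma\lesssim{}&\|\nabla a\|_\infty\|\nabla f\|_{H^{\sigma-1}}\\
&+\min\big\{\|\nabla f\|_\infty\|\nabla a\|_{H^{\sigma-1}},\ \|f\|_\infty\|\nabla a\|_{H^\sigma}\big\}.
\end{split}
\end{align}
{\rm(ii)} If $f$ is a radial function or vector field and $j\ge0$, then
\begin{align}\label{bern}
|\nabla f_j|\lesssim2^{(\frac32+\alpha)j}\min\big\{\omega_j\|f_j\|,\ \omega_j^{1/2}\|\omega_j^{1/2}f_j\|\big\},\qquad\|\omega_\infty^{1/2}f_j\|\lesssim\|\omega_j^{1/2}f_j\|.
\end{align}
\end{lemma}
\begin{proof}
(i) By the support properties,
\[
[\Delta_j,a]\nabla f=\sum_{|i-j|\le2}[\Delta_j,a_{\le j-3}]\nabla f_i+\sum_{l\ge j-2}[\Delta_j,a_l]\nabla f_{\le l+4}.
\]
In the kernel of the first commutator we use
\[
|a_{\le j-3}(x)-a_{\le j-3}(x')|\le\|\omega_j^{-1}\nabla a_{\le j-3}\|_\infty\,|x-x'|\,(1+2^j|x-x'|)\,\omega_j(x),
\]
which gains the factor $2^{-j}$. In the second sum we estimate both terms of the commutator separately. Young's inequality for sequences then gives \eqref{com}.

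(ii) For $\iota\in\{0,1\}$, a reproducing kernel, the Cauchy-Schwarz inequality and \eqref{wt} give
\[
\omega_j^\iota\big(|f_j|^2+4^{-j}|\nabla f_j|^2\big)(x)\lesssim\int\frac{2^{jn}(\omega_j^\iota|f_j|^2)(x')}{(1+2^j|x-x'|)^{n+1}}\dif x' .
\]
The left-hand side is radial. Averaging over $|x|=r$ bounds it by
\[
C2^j(r+2^{-j})^{1-n}\|\omega_j^{\iota/2}f_j\|^2 .
\]
Since $(r+2^{-j})^{1-n}\lesssim4^{j\alpha}\omega_j^2$ for $n\le3$, the first estimate follows. For the second, note that $\omega_\infty\lesssim\omega_j$ for $r\ge2^{-j}$. On $r\le2^{-j}$ we use the pointwise bound and $\int_{r\le2^{-j}}\omega_\infty/\omega_j\dif x\lesssim2^{-jn}$.
\end{proof}

\section{Global existence for small data: proof of Theorem \ref{th1}}
Let $U$ be a solution in $H^m$ as in Proposition \ref{prop:loc}, radial in case (III), and let $\sigma\in\{s,3,5\}$, $\sigma\le m$. Put
\begin{gather*}
G=\|\nabla U\|_{H^{\sigma-1}},\qquad\cD_\sigma=G^2+\|Z\|_{H^\sigma}^2,\qquad N=\|\nabla u\|_\infty,\\
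\mathcal F=(\|U\|_\infty+N)\cD_\sigma^{1/2}+N^2G,\qquad\cR=\|U\|_\infty\cD_\sigma+NG\cD_\sigma^{1/2}+N^2G^2 .
\end{gather*}
Note that $G\mathcal F\le\cR$. Let $\mathcal N$ be the nonlinear part of the expression for $\partial_tU$, and $\mathcal N_u$ its velocity component. It consists of terms $a(U)\nabla U$ with $a(0)=0$, of $Q/h$, and in case (I) of $(\rho^{-1}-1)\di S_1$. Since $\|Z\|_\infty\lesssim\|U\|_\infty+N$, \eqref{moser} gives
\begin{align}\label{nonl}
\|Q/h\|_{H^\sigma}+\|\mathcal N\|_{H^{\sigma-1}}\lesssim\mathcal F,\qquad\|\mathcal N_u\|_{H^{\sigma-1}}\lesssim\|U\|_\infty\cD_\sigma^{1/2}+NG .
\end{align}
In cases (II) and (III) put $\mathcal B_\sigma=\|\nabla U\|_\infty G^2$. In case (I) put
\begin{gather*}
\mathcal C_j=h[\Delta_j,B/h]\cdot\nabla\theta-h[\Delta_j,1/h]\di q,\\
\mathcal B_\sigma=\sum_{j\ge0}4^{j\sigma}\int\big(|\mathcal C_j||W_j|+|\nabla V||W_j|^2\big)\dif x .
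\end{gather*}
By \eqref{com}, $\mathcal B_\sigma\lesssim\|\nabla U\|_\infty G^2$ in this case too.

\begin{proposition}\label{prop:en}
There is a functional $\cE_\sigma\simeq\|U\|_{H^\sigma}^2$ with
\begin{align}
\ddt\cE_\sigma+c\cD_\sigma&\le C(N^2G^2+\mathcal B_\sigma),\label{en1}\\
\ddt\cE_\sigma+c\cD_\sigma&\le C\|\nabla U\|_\infty^2\,\cE_\sigma.\label{en2}
\end{align}
In particular, the solution can be continued as long as $|U|\le\delta_0/2$ and $\nabla U$ is bounded.
\end{proposition}

The proof requires two lemmas.

\begin{lemma}\label{lem:top}
There is $\mathcal T_\sigma\simeq[U_j]_\sigma^2$ with $\ddt\mathcal T_\sigma+c[Z_j]_\sigma^2\le C(\cR+\mathcal B_\sigma)$.
\end{lemma}
\begin{proof}
\emph{Cases {\rm(II)} and {\rm(III)}.} Let $\mathcal A=u\cdot\nabla+A(U,\nabla)$. By \eqref{com} and \eqref{nonl},
\[
\big[\partial_tU_j+\mathcal AU_j+LU_j\big]_\sigma\lesssim\|\nabla U\|_\infty G+\mathcal F .
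\]
Let $\mathsf H$ be the operator with symbol $H(U(t,x),\xi)$. Expanding in spherical harmonics $Y_l$, we have $\mathsf H=H_0+\sum_lH^{(l)}(U)Y_l(D)$, where $H^{(l)}(0)=0$ and the $C^1$ norms of the $H^{(l)}$ decrease rapidly. So the operator norms on $L^2$ satisfy
\[
\|\mathsf H-H_0\|\lesssim\|U\|_\infty,\qquad\|\partial_t\mathsf H\|\lesssim\|U\|_\infty+\|\nabla U\|_\infty .
\]
Calder\'on's commutator theorem \cite{Cal} states that $[Y_l(D),a]\partial_i$ and $\partial_i[Y_l(D),a]$ have norm at most $C_l\|\nabla a\|_\infty$ on $L^2$, with $C_l$ growing polynomially. Hence, up to operators of norm $C\|\nabla U\|_\infty$, we may move all coefficients to the left in $(\mathsf H+\mathsf H^*)\mathcal A$ and in its adjoint. As $HA$ is symmetric, this gives
\[
|\operatorname{Re}\langle(\mathsf H+\mathsf H^*)\mathcal AU_j,U_j\rangle|\lesssim\|\nabla U\|_\infty\|U_j\|^2 .
\]
Since $\langle H_0LU_j,U_j\rangle\simeq\|Z_j\|^2$, the claim holds for $\mathcal T_\sigma=\sum_{j\ge0}4^{j\sigma}\operatorname{Re}\langle\mathsf HU_j,U_j\rangle$.

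\emph{Case {\rm(I)}.} With $\dot f_j=(\partial_t+u\cdot\nabla)f_j$, the blocks satisfy
\begin{align}\label{blocks}
\begin{cases}
\dot\rho_j+\di u_j=g^{(j)}_1,\\
h\dot\theta_j-B\cdot\nabla\theta_j+\di q_j+R\di u_j=g^{(j)}_2+\mathcal C_j,\\
\dot q_j+\tau_1^{-1}q_j+k\nabla\theta_j=g^{(j)}_3,\\
\tau_3\dot S_{2,j}+S_{2,j}-\lambda\di u_j=g^{(j)}_4,\\
\partial_tu_j+\nabla(R\rho_j+R\theta_j-S_{2,j})-\di S_{1,j}=\Delta_j\mathcal N_u .
\end{cases}
\end{align}
Up to bounded factors, $g^{(j)}$ consists of $[\Delta_j,u]\cdot\nabla V$, $\Delta_j(Q/h)$, $\Delta_j(a(V)\di u)$ and $a(V)\di u_j$ with $a(0)=0$. So \eqref{moser}, \eqref{nonl} and the second alternative in \eqref{com} give
\begin{align}\label{gj}
[g^{(j)}]_\sigma\lesssim\mathcal F .
\end{align}
We multiply \eqref{blocks} by $R\rho_j$, $\theta_j$, $q_j/k$, $S_{2,j}/\lambda$ and $u_j$, integrate, and sum with weights $4^{j\sigma}$. The linear coupling terms cancel, and the damping terms give $c[Z_j]_\sigma^2$. By \eqref{gj} and \eqref{nonl}, the terms $g^{(j)}$ and $\mathcal N_u$ contribute at most
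\[
CG\mathcal F+C\|\mathcal N_u\|_{H^{\sigma-1}}\|\nabla u\|_{H^\sigma}\lesssim\cR .
\]
The transport terms contribute $CNG^2$. What remains is $\int\big(\mathcal C_j\theta_j+\frac12(\dot h-\di B)\theta_j^2\big)\dif x$. Its sum is at most $C(\cR+\mathcal B_\sigma)$, because
\begin{align}\label{Vdot}
|\dot V|\lesssim|U|+|\nabla V|+N+N^2 .
\end{align}
This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:comp}
There is $\mathcal I$ with $|\mathcal I|\lesssim\|U\|_{H^\sigma}^2$ and $\ddt\mathcal I+c\cD_\sigma\le C(\|Z\|_{H^\sigma}^2+\cR)$.
\end{lemma}
\begin{proof}
Let $(\cdot,\cdot)$ and $|\cdot|_*$ be the inner product and norm of $H^{\sigma-1}$. Put
\[
\mathcal I_1=\tau_1(q,\nabla\theta),\qquad\mathcal I_2=-\tau_3(S_2,\di u)-\tau_2(S_1,\nabla u),\qquad\mathcal I_3=(u,\nabla\rho).
\]
When the time derivative falls on the second factor we integrate by parts. Up to errors $C(\|Z\|_{H^\sigma}\cD_\sigma^{1/2}+\cR)$, the equations and \eqref{nonl} give
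\[
\ddt\mathcal I_1\le-\kappa|\nabla\theta|_*^2,\qquad\ddt\mathcal I_2\le-c|\nabla u|_*^2,\qquad\ddt\mathcal I_3\le-\frac R2|\nabla\rho|_*^2+C|\nabla(u,\theta)|_*^2 .
\]
In the second inequality, the negative term comes from $-\mu(\mathbb Du,\nabla u)$ in case (II). In case (III) it comes from $-\lambda|\di u|_*^2$, as a radial field has no curl. In case (I), $|\nabla u|_*^2$ is itself bounded by the error. Now take $\mathcal I=\mathcal I_1+\mathcal I_2+\delta_1\mathcal I_3$ with $\delta_1$ small, and use Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:en}]
Put $\cE_\sigma=\int\eta\dif x+\mathcal T_\sigma+\delta_2\mathcal I$ with $\delta_2$ small. By \eqref{L2} and the two lemmas, $\ddt\cE_\sigma+c\cD_\sigma\le C(\cR+\mathcal B_\sigma)$. For small $\delta_0$, Young's inequality gives \eqref{en1} and then \eqref{en2}. The last statement follows from Gronwall's lemma and Proposition \ref{prop:loc}.
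\end{proof}

In part (c) of the theorem, $\|\nabla V\|_\infty$ is not controlled. However, the gradient of a radial function can be large only near the origin, and heat waves leave that region quickly. To use this, fix $0<\alpha<\min\{1,s-\frac32\}$ and put
\[
\cY_\sigma=\cD_\sigma+[\omega_j^{1/2}W_j]_\sigma^2 .
\]

\begin{lemma}\label{lem:mor}
In case {\rm(I)}, let $U$ be radial and $\|U\|_{H^s}$ sufficiently small. For $\sigma\in\{s,3\}$ there is $\tilde\cE_\sigma\simeq\|U\|_{H^\sigma}^2$ with
\begin{align}\label{en3}
\ddt\tilde\cE_\sigma+c\cY_\sigma\le C\cY_s\,\tilde\cE_\sigma .
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: the commutators.} We sum \eqref{bern} over $j$, and bound the low frequencies by the $L^2$ norm of the gradient. For $a\in\{V,1/h,B/h\}$ and $0\le l\le\infty$ this gives
\[
|\nabla a_{\le l-3}|\lesssim\omega_l\|U\|_{H^s},\qquad|\nabla W_{\le l}|\lesssim\omega_l^{1/2}\cY_s^{1/2}.
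\]
Put $\Omega_j=\|\omega_j^{1/2}W_j\|^2$. By \eqref{bern}, \eqref{comw} and \eqref{wt},
\begin{align}\label{Cj}
\int|\nabla V||W_j|^2\dif x\lesssim\|U\|_{H^s}\Omega_j,\qquad[\omega_j^{-1/2}\mathcal C_j]_\sigma\lesssim\|U\|_{H^s}\cY_\sigma^{1/2}+\cY_s^{1/2}G .
\end{align}
Hence $\mathcal B_\sigma\lesssim\mathcal B':=\|U\|_{H^s}\cY_\sigma+G(\cY_s\cY_\sigma)^{1/2}$.

\emph{Step 2: a Morawetz estimate.} Fix $j\ge0$. We have $q_j=\nabla\psi$ with the radial function $\psi=\Delta^{-1}\di q_j$, and $B=\mathsf Bx/r$. Let $\chi_0(r)$ be a cut-off function equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. With $A_0\ge1$ to be chosen, put
\begin{gather*}
\tilde\omega=(r^2+A_0^24^{-j})^{\frac{\alpha-1}2},\qquad w=\chi_0\tilde\omega,\qquad\varphi=rw,\qquad\Xi=h\theta_j\psi_r+\frac{\mathsf B}{2k}\psi_r^2,\\
\mathcal M_j=\int\Big(\varphi\,\Xi+\frac{n-1}2C_vw\theta_j\psi\Big)\dif x .
\end{gather*}
Then $\varphi\lesssim1$ and $w+|\varphi'|\lesssim\omega_j\lesssim2^j$, so $|\mathcal M_j|\lesssim\|W_j\|^2$. All errors below are bounded by a multiple of
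\begin{align*}
\varrho_j={}&(1+N^2)\|W_j\|^2+\|W_j\|\big(\|\nabla u_j\|+\|g^{(j)}\|\big)\\
&+\|U\|_{H^s}\Omega_j+\Omega_j^{1/2}\|\omega_j^{-1/2}\mathcal C_j\| .
\end{align*}
By \eqref{blocks}, the terms $\mathsf B\psi_r\partial_r\theta_j$ cancel in $\dot\Xi$, and
\[
\dot\Xi=-\psi_r\Delta\psi-kh\theta_j\partial_r\theta_j+O\Big((1+|\dot V|)|W_j|^2+\big(|\nabla u_j|+|g^{(j)}|+|\mathcal C_j|\big)|W_j|\Big).
\]
We use $\ddt\int\varphi\Xi=\int(\varphi\dot\Xi+\di(\varphi u)\Xi)$ and integrate by parts in $r$. With \eqref{Vdot}, \eqref{Cj} and $\|U\|_\infty\lesssim\|U\|_{H^s}$ we obtain
\[
\ddt\int\varphi\,\Xi\dif x=\frac12\int\Big(\big(\varphi'-(n-1)w\big)\psi_r^2+kC_v\big(\varphi'+(n-1)w\big)\theta_j^2\Big)\dif x+O(\varrho_j).
\]
Next, \eqref{blocks} gives
\begin{align*}
C_v\partial_t\theta_j+\Delta\psi&=O\big(|U||\nabla W_j|+|\nabla u_j|+|g^{(j)}|+|\mathcal C_j|\big),\\
\partial_t\psi+k\theta_j&=\Delta^{-1}\di\big(g_3^{(j)}-\tau_1^{-1}q_j-u\cdot\nabla q_j\big).
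\end{align*}
The last bracket has frequencies $|\xi|\simeq2^j$. So there, as in the definition of $\psi$, we may replace $\Delta^{-1}\di$ by a convolution of norm $C2^{-j}$, with or without the weight. Using $w\lesssim\omega_j$ for the terms with $\nabla W_j$, and $w\lesssim2^j$ for the others, we get
\[
\ddt\int C_vw\theta_j\psi\dif x=\int\big(w\psi_r^2-kC_vw\theta_j^2+w'\psi\psi_r\big)\dif x+O(\varrho_j).
\]
Altogether,
\[
\ddt\mathcal M_j=\frac12\int\varphi'\big(\psi_r^2+kC_v\theta_j^2\big)\dif x+\frac{n-1}2\int w'\psi\psi_r\dif x+O(\varrho_j).
\]
The region $r\ge1$ contributes $O(\|W_j\|^2)$. For $r\le1$ we have $\varphi'\ge\alpha\tilde\omega$ and $|w'|\le2^j\tilde\omega/A_0$. Moreover $\|\tilde\omega^{1/2}\psi\|\le C2^{-j}\|\tilde\omega^{1/2}q_j\|$ with $C$ independent of $A_0$, because $\tilde\omega$ has the first property in \eqref{wt}. For a fixed large $A_0$ the second integral is therefore absorbed. Since then $\omega_j\lesssim1+\tilde\omega$, we arrive at
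\[
\ddt\mathcal M_j\ge c\,\Omega_j-C\varrho_j .
\]

\emph{Step 3.} By \eqref{gj} and \eqref{Cj}, $\sum_{j\ge0}4^{j\sigma}\varrho_j\lesssim\cD_\sigma+N^2G^2+\mathcal B'$. Put $\tilde\cE_\sigma=\cE_\sigma-\delta_3\sum_{j\ge0}4^{j\sigma}\mathcal M_j$ with $\delta_3$ small. Then \eqref{en1} yields
\[
\ddt\tilde\cE_\sigma+c\cY_\sigma\le C(N^2G^2+\mathcal B').
\]
As $s>n/2$, we have $N^2\lesssim\|\nabla u\|_{H^s}^2\lesssim\cY_s$. The smallness of $\|U\|_{H^s}$ and Young's inequality give \eqref{en3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
In (a) and (b) we have $\|\nabla U\|_\infty^2\lesssim\cD_s$. So \eqref{en2} gives \eqref{en3} with $\cE,\cD$ in place of $\tilde\cE,\cY$, and the three parts can be treated together.

As long as $\|U\|_{H^s}$ is small, \eqref{en3} with $\sigma=s$ gives $\ddt\tilde\cE_s+\frac c2\cY_s\le0$. By continuity, $\|U\|_{H^s}^2+\int_0^t\cY_s\dif t'\lesssim\|U_0\|_{H^s}^2$ on the whole interval of existence if $\delta$ is small. In particular $|U|\le\delta_0/2$. Gronwall's lemma, applied to \eqref{en3} with $\sigma=3$, now bounds the $H^3$ norm and its dissipation. Hence the solution is global and \eqref{glob} holds. Finally, $\|\nabla U\|^2$ is integrable in time and has a bounded derivative, since $\partial_tU\in L^\infty(0,\infty;H^1)$. So it tends to zero.
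\end{proof}

\section{Blow-up result and critical slope: proof of Theorems \ref{th2} and \ref{th3}}
For a radial solution we write, with $\hat x=x/r$,
\[
u=\su\hat x,\qquad q=\sq\hat x,\qquad S_1=\frac\Sigma{n-1}(n\hat x\otimes\hat x-I_n).
\]
Then $|S_1|^2/(2\mu)=\Sigma^2/\nu$ and
\[
\di S_1=\Big(\Sigma_r+\frac nr\Sigma\Big)\hat x,\qquad\tau_2\dot\Sigma+\Sigma=\nu\Big(\su_r-\frac\su r\Big).
\]
In cases (II) and (III) let $v=(\rho-1,\su,\theta-1,\sq,S_2,\Sigma)$, without $\Sigma$ in case (III). In case (I) let $v=(\rho-1,\theta-1,\sq,S_2)$ and $y=(\su,F)$, where
\[
F=\nu\di u-(p-S_2-R)
\]
is the effective viscous flux. In this case $\di S_1=\nu\nabla\di u=\nu\Delta u$, so that $\rho\dot u=\nabla F$. Moreover, $\di u$, $\su_r$ and $\Sigma$ are smooth functions of $(r^{-1},v,y)$. In all cases we obtain
\begin{align}\label{rad}
v_t+(\su+\mathsf A(v))v_r=b(r^{-1},v,y),\qquad b(r^{-1},0,0)=0,
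\end{align}
with smooth $\mathsf A$ and $b$. In cases (II) and (III), $y$ and $F$ are to be read as zero.

\begin{lemma}\label{lem:gnl}
Near $v=0$, the matrix $\mathsf A(v)$ has smooth real eigenvalues $a_i(v)$ and a smooth basis of eigenvectors $\ee_i(v)$, with dual basis $\ell_i(v)$. Put $\Lambda_i=\su+a_i$ and $\ee=\ee_1(0)$. These objects can be chosen so that
\begin{itemize}
\item[(i)] $a_1$ is positive and simple, and the $\theta$- and $\sq$-components of $\ee$ are nonzero;
\item[(ii)] $\ee\cdot\nabla_v\Lambda_1=1$ at $v=0$;
\item[(iii)] $\beta:=-\ell_1(0)b_v(0,0,0)\ee$ is positive.
\end{itemize}
In case {\rm(I)}, the $\rho$- and $S_2$-components of $\ee_1(v)$ vanish, and $\beta$ is given by \eqref{betaI}. In the other cases $a_1(0)=c_-$.
\end{lemma}
\begin{proof}
\emph{Case {\rm(I)}.} The only nonzero entries of $\mathsf A$ form the block $\left(\begin{smallmatrix}-2\sq/(\theta h)&1/h\\k&0\end{smallmatrix}\right)$ acting on $(\theta,\sq)$. Let $a_1$ be the positive root of $ha^2+2\sq a/\theta=k$. At $v=0$, its derivative in a direction $(0,\theta',\sq',0)$ is $-\sq'/C_v$. So we take $\ee=(0,-\sqrt{C_v/k},-C_v,0)$. The $(\theta,\sq)$-block of $b_v(0,0,0)$ is $-\operatorname{diag}(R^2/(\nu C_v),1/\tau_1)$, which gives \eqref{betaI}.

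\emph{Cases {\rm(II)} and {\rm(III)}.} As in Lemma \ref{lem:hyp}, $\mathsf A$ has rank four and four simple nonzero eigenvalues. An eigenvector $v'$ for an eigenvalue $a\neq0$ satisfies
\[
a\rho'=\rho\su',\qquad a\sq'=k\theta',\qquad aS_2'=-\frac\lambda{\tau_3}\su',\qquad a\Sigma'=-\frac\nu{\tau_2}\su' .
\]
With $\mathcal K=K+R(\rho\theta-1)+S_2+\Sigma$, the two remaining equations become
\[
(\rho a^2-\mathcal K)\su'=\Big(ap_\theta-\frac\sq\theta\Big)\theta',\qquad\Big(ha^2+\frac{2\sq a}\theta-k\Big)\theta'=a\theta p_\theta\su' .
\]
Therefore
\begin{align}\label{char}
(\rho a^2-\mathcal K)\Big(ha^2+\frac{2\sq a}\theta-k\Big)-\big(a^2\theta p_\theta^2-ap_\theta\sq\big)=0 .
\end{align}
Let $a_1$ be the branch with $a_1(0)=c_-$. Put $d_1=c_-^2-K<0$ and $d_2=C_vc_-^2-k\in(-k,0)$, so that $d_1d_2=R^2c_-^2$. At $v=0$ the eigenvector with $\theta'=1$ has
\[
\rho'=R/d_1,\qquad\su'=c_-\rho',\qquad\sq'=k/c_-,\qquad S_2'+\Sigma'=-(K-R)\rho' .
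\]
Suppose that the derivative of $\Lambda_1$ in this direction vanishes, that is, $a_1'=-c_-\rho'$. Then the derivatives of the three brackets in \eqref{char} are
\[
-2R-\frac{2R^2}{d_1},\qquad2k-\frac{R(d_2+k)}{d_1},\qquad d_1d_2-Rk .
\]
Differentiating \eqref{char} and multiplying by $d_1$, we get
\[
0=2kd_1^2+|d_2|(d_1^2+3Rd_1+2R^2)>|d_2|(3d_1^2+3Rd_1+2R^2)>0,
\]
a contradiction. So (ii) holds after normalization. (For $\gamma\le5/3$, genuine nonlinearity of this field in the one-dimensional model was shown in \cite{Zh} by a different argument.)

Finally, $\mathsf A(0)$ is symmetrized by a positive diagonal matrix. Hence $\beta$ is a weighted mean of the nonnegative entries of the diagonal matrix $-b_v(0,0,0)$. The entry $1/\tau_1$ has positive weight since $\sq'\ne0$. This proves (iii).
\end{proof}

Let $c_*$ be a constant exceeding all characteristic speeds of the hyperbolic equations for $|U|\le\delta_0$, and such that $|\Psi|\le c_*\eta$ in cases (II) and (III). Let $U$ be the $H^5$ solution with data \eqref{pulse}, and let $T_*$ be its lifespan in $\{|U|<\delta_0\}$. The next lemma controls $U$ away from the pulse, in particular near the origin. Put
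\[
\chi(t,x)=\min\{1,(|r-r_0|-\ep-c_*t)_+\}.
\]
This is the truncated distance to an annulus, and $\chi_t+c_*|\nabla\chi|=0$ almost everywhere.

\begin{lemma}\label{lem:out}
Let $t_1<T_*$ and $t_1\le T$. Suppose that $|\nabla U|\le1$ wherever $\chi>0$ and $t\le t_1$. Then
\[
\sum_{l=0}^3\|\chi^l\nabla^lU(t)\|\le C(T)\|U_0\|\qquad\text{for }t\le t_1 .
\]
\end{lemma}
\begin{proof}
The term $l=0$ is bounded by \eqref{L2}. In cases (II) and (III), \eqref{ent} gives $\ddt\int\chi\eta\dif x\le0$, so $U=0$ where $\chi>0$.

In case (I) the system has the form
\[
V_t+\sum_ia^i(U)\partial_iV=g(V,\nabla u),\qquad u_t-\frac\nu\rho\Delta u=f(U)\nabla U,
\]
where $g$ is a polynomial of degree two in $\nabla u$. Put $X_l=\sum_{i\le l}\|\chi^i\nabla^iU\|$ and $Y_l=\sum_{i\le l}\|\chi^i\nabla^{i+1}u\|$. By \eqref{L2}, $X_0^2+\int_0^tY_0^2\dif t'\lesssim\|U_0\|^2$. For $1\le l\le3$ we claim
\begin{align}\label{rem}
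\begin{split}
\Big\|\chi^l\Big(\partial_t+\sum_ia^i\partial_i\Big)\nabla^lV\Big\|&\lesssim X_l+Y_l,\\
\Big\|\chi^l\Big(\partial_t-\frac\nu\rho\Delta\Big)\nabla^{l-1}u\Big\|&\lesssim X_l .
\end{split}
\end{align}
Since $|\nabla U|\le1$, only three products need an argument:
\[
\big\|\chi^2|\nabla^2u|^2\big\|\lesssim Y_2,\qquad\big\|\chi^3|\nabla^2u||\nabla^3u|\big\|\lesssim Y_3,\qquad\big\|\chi^3|\nabla^2U|^2\big\|\lesssim X_3 .
\]
The first two occur in the equation for $V$ only. Decompose $\{\chi>0\}$ into Whitney cubes $\mathcal Q$ whose side length $d$ is comparable to $\chi$ on $\mathcal Q$. On each cube the Gagliardo-Nirenberg inequality gives
\[
d^{i+j}\big\||\nabla^iP||\nabla^jP|\big\|_{L^2(\mathcal Q)}\lesssim\|P\|_{L^\infty(\mathcal Q)}\sum_{i'\le i+j}d^{i'}\|\nabla^{i'}P\|_{L^2(\mathcal Q)}.
\]
Taking $P=\nabla u$ or $P=\nabla U$ and summing the squares proves the three bounds.

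We apply the symmetrizer to the first expression in \eqref{rem} and test with $\chi^l\nabla^lV$. The terms with derivatives of $\chi$ have a good sign, by the choice of $c_*$. For $P=\nabla^{l-1}u$ we use
\begin{gather*}
\frac12\ddt\|\chi^l\nabla P\|^2\le-\int\di(\chi^{2l}\nabla P)\cdot P_t\dif x,\\
\|\chi^l\Delta P\|^2=\|\chi^l\nabla^2P\|^2+O(Y_{l-1}Y_l),
\end{gather*}
where the second line follows from two integrations by parts. By Young's inequality, a quantity $\tilde X_l\simeq\|\chi^l\nabla^lU\|$ satisfies
\[
\ddt\tilde X_l^2+cY_l^2\le C\big(\tilde X_l^2+X_{l-1}^2+Y_{l-1}^2\big),\qquad\tilde X_l(0)=0 .
\]
Gronwall's lemma and induction on $l$ finish the proof.
\end{proof}

We now follow the pulse up to its lifespan. Put $\beta_1(r)=\ell_1(0)b_v(r^{-1},0,0)\ee$, so that $\beta_1(r)\to-\beta$ as $r\to\infty$, and
\[
E(t)=\exp\int_0^t\beta_1\big(r_0+a_1(0)t'\big)\dif t',\qquad\mathcal J(t)=1-s_\phi\int_0^tE(t')\dif t' .
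\]

\begin{proposition}\label{prop:pulse}
Fix $\phi$ and $T>0$, and put $M=(c_*+1)T$. There are $\ep_0,C>0$ such that the following holds for $\ep\le\ep_0$, $2M\le r_0\le\ep^{-1/2}$, and all $t\le T$ with $t<T_*$.
\begin{itemize}
\item[(i)] $\|U(t)\|_\infty\le C\ep^{1/2}$. In case {\rm(I)} also $\|\nabla(\rho,u,S_2)(t)\|_\infty\le C\ep^{1/2}$.
\item[(ii)] $\mathcal J(t)\ge-C\ep^{1/2}$. If $T_*\le T$, then $|\mathcal J(T_*)|\le C\ep^{1/2}$ and \eqref{rate} holds.
\item[(iii)] If $\mathcal J(t)\ge\ep^{1/4}$, then $\|U(t)\|_{W^{1,\infty}}\le C_0\|\phi'\|_\infty E(t)/\mathcal J(t)$, with $C_0$ independent of $T$.
\end{itemize}
\end{proposition}
\begin{proof}
Constants may depend on $\phi$ and $T$, but not on $\ep$ or $r_0$. Let $\Omega=\{|r-r_0|\le M\}$ and $\Gamma=r_0^{(n-1)/2}\le\ep^{-1/2}$. Decompose $v_r=\sum_iw_i\ee_i(v)$, and put $\hat w=(w_i)_{i\ne1}$. Define the characteristics
\[
X_t(t,\zeta)=\Lambda_1(t,X(t,\zeta)),\qquad X(0,\zeta)=r_0+\ep\zeta,\qquad|\zeta|\le1 .
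\]
They fill a strip $\Pi(t)=X(t,[-1,1])$, on which $\chi=0$. Put
\begin{align*}
m(t)={}&\sup_{t'\le t}\Big(\|U(t')\|_\infty+\sup_{r\notin\Pi(t')}|\nabla U(t')|+\|(\hat w,F)(t')\|_{L^\infty(\Omega)}\Big)\\
&+\int_0^t\|F_r\|_{L^\infty(\Omega)}\dif t' .
\end{align*}
This function is continuous, and $m(0)\lesssim\ep$. Let $t_1\le T$, $t_1<T_*$, and assume $m(t_1)\le\ep^{1/4}$. We shall prove
\begin{align}\label{boot}
m(t_1)^2\le C\Theta^2,\qquad\Theta^2:=\ep+\int_0^{t_1}m^2\dif t .
\end{align}
In case (I), the definition of $F$ and the form of $\ee_1$ show that
\begin{align}\label{good}
\|\nabla(\rho,u,S_2)\|_\infty\lesssim m .
\end{align}

\emph{Step 1: outside $\Omega$.} Here $\chi\ge c$. Since $\|U_0\|\lesssim\Gamma\ep^{3/2}$, Lemma \ref{lem:out} and Sobolev's inequality give
\begin{align}\label{outside}
\|U\|_{W^{1,\infty}(\R^n\setminus\Omega)}+\|U\|_{H^1(\R^n\setminus\Omega)}\lesssim\Gamma\ep^{3/2}\le\ep .
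\end{align}

\emph{Step 2: the main wave.} We differentiate $v_t=-\sum_j\Lambda_jw_j\ee_j+b$ in $r$ and $v_r=\sum_jw_j\ee_j$ in $t$. Comparing the results gives
\[
\partial_tw_i+\partial_r(\Lambda_iw_i)=\ell_i\Big(\sum_{j,l}(\Lambda_l-\Lambda_j)w_jw_l(D\ee_j)\ee_l-\sum_jw_j(D\ee_j)b+\frac{\mathrm db}{\mathrm dr}\Big),
\]
where $\mathrm db/\mathrm dr$ is the total derivative. No term $w_1^2$ occurs on the right. Hence, in $\Omega$,
\begin{align}\label{wi}
\begin{split}
\partial_tw_i+\partial_r(\Lambda_iw_i)&=\beta_i(r)w_1+O(m|w_1|+m+|F_r|),\\
\partial_r\Lambda_1&=w_1+O(m|w_1|+m),\qquad\partial_r\Lambda_i=O(|w_1|+m),
\end{split}
\end{align}
with the bounded functions $\beta_i=\ell_i(0)b_v(r^{-1},0,0)\ee$. Put $J=X_\zeta/\ep>0$ and $z=Jw_1(t,X)$. Then
\[
J_t=z+O(m)(|z|+J),\qquad z_t=\beta_1(X)z+O(m+|F_r|)(|z|+J).
\]
Initially $J=1$ and $z=\phi'(\zeta)+O(\ep)$. Also $X=r_0+a_1(0)t+O(\ep+m)$. By Gronwall's lemma, $J$ and $z$ are bounded, and
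\begin{align}\label{Jz}
z=\phi'(\zeta)E(t)+O(\ep+m),\qquad J_t=\phi'(\zeta)E(t)+O(\ep+m).
\end{align}
If $J(t,\zeta)\le\frac12$ for some $t\le t_1$, then $\phi'(\zeta)\le-c$. Hence $z\le-c$ and $J_t\le-c$ along this whole characteristic. Since $J(t_1,\zeta)>0$, we obtain for all $\zeta$ and $t<t_1$
\begin{align}\label{Jlow}
J(t,\zeta)\ge c(t_1-t).
\end{align}
Consequently $\int_{\Pi(t)}w_1^2\dif r=\ep\int z^2J^{-1}\dif\zeta\lesssim\ep/(t_1-t)$. With \eqref{outside} this gives
\begin{align}\label{H1}
\|U(t)\|_{H^1}^2\lesssim\Gamma^2\Big(\frac\ep{t_1-t}+m(t)^2\Big).
\end{align}

\emph{Step 3: the viscous flux in case {\rm(I)}.} Taking the divergence of $\dot u=\rho^{-1}\nabla F$, we find
\[
\dot F-\nu\di(\rho^{-1}\nabla F)=-(p-S_2)^{\textstyle\cdot}-\nu\operatorname{tr}\big((\nabla u)^2\big).
\]
By \eqref{good}, $|F_t-\frac\nu\rho\Delta F|\lesssim|\nabla F|+|U|+|\nabla U|$ on $\R^n$. Testing with $F-\Delta F$ gives
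\[
\ddt\|F\|_{H^1}^2+c\big(\|F\|_{H^2}^2+\|F_t\|^2\big)\le C\big(\|F\|_{H^1}^2+\|U\|_{H^1}^2\big),
\]
and $\|F(0)\|_{H^1}^2\lesssim\Gamma^2\ep$. The bound \eqref{H1} is not integrable up to $t_1$. We therefore multiply by the decreasing weight $e^{-Ct}(t_1-t)^{1/4}$ before integrating, and get
\begin{align}\label{Fw}
\sup_{t<t_1}(t_1-t)^{\frac14}\|F\|_{H^1}^2+\int_0^{t_1}(t_1-t)^{\frac14}\big(\|F\|_{H^2}^2+\|F_t\|^2\big)\dif t\lesssim\Gamma^2\Theta^2 .
\end{align}
Radial functions and fields satisfy $\|f\|_{L^\infty(\Omega)}^2\lesssim\Gamma^{-2}\|f\|\|f\|_{H^1}$. So \eqref{Fw} and the Cauchy-Schwarz inequality give
\[
\int_0^{t_1}\|F_r\|_{L^\infty(\Omega)}\dif t\lesssim\Theta .
\]
Next let $d_j=2^{-j}t_1$ and $f^{(j)}=F(t_1-d_{j+1})-F(t_1-d_j)$ for $j\ge0$. By \eqref{Fw}, $\|f^{(j)}\|\lesssim\Gamma\Theta d_j^{3/8}$ and $\|f^{(j)}\|_{H^1}\lesssim\Gamma\Theta d_j^{-1/8}$. Thus $\|f^{(j)}\|_{L^\infty(\Omega)}\lesssim\Theta d_j^{1/8}$. Summing over $j$ yields $\|F(t_1)\|_{L^\infty(\Omega)}\lesssim\Theta$.

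\emph{Step 4: the other waves.} Let $i\ne1$. By \eqref{wi},
\[
|(\partial_t+\Lambda_i\partial_r)w_i|\lesssim|w_1|\mathbf 1_{\Pi(t)}+m+|F_r| .
\]
Follow an $i$-characteristic backwards until it meets $t=0$ or $\partial\Omega$. There $|w_i|\lesssim\ep$, by \eqref{pulse} or \eqref{outside}. Inside the strip its label satisfies $\ep J\,\mathrm d\zeta/\mathrm dt=\Lambda_i-\Lambda_1$, which has a fixed sign and is bounded away from zero. So it crosses the strip at most once, and along it
\[
\int|w_1|\mathbf 1_{\Pi(t)}\dif t\lesssim\ep\int_{-1}^1\sup_t|z|\dif\zeta\lesssim\ep .
\]
Hence $|\hat w|\lesssim\Theta$ in $\Omega$. In the same way $|w_1|\lesssim\Theta$ in $\Omega\setminus\Pi(t)$, since a $1$-characteristic outside the strip never meets it.

We now integrate $v_r$ from $r=r_0+M$, using $\int_{\Pi(t)}|w_1|\dif r\lesssim\ep$, and find $|v|\lesssim\Theta$ in $\Omega$. In case (I) we also have $|\su_r|\lesssim|\su|+|v|+|F|$, so Gronwall's lemma in $r$ gives $|\su|+|\su_r|\lesssim\Theta$. The same bounds hold at all earlier times. This proves \eqref{boot}.

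\emph{Step 5: conclusion.} By \eqref{boot}, Gronwall's lemma and continuity, $m(t)\lesssim\ep^{1/2}$ for all $t\le T$ with $t<T_*$. Together with \eqref{good} this is (i). By \eqref{Jz},
\[
0<\min_\zeta J(t,\zeta)=\mathcal J(t)+O(\ep^{1/2}).
\]
This gives the first claim in (ii). It also gives (iii), since $w_1=z/J$ in the strip.

Let $T_*\le T$. By (i) and Proposition \ref{prop:en}, $\nabla U$ is unbounded, so $\inf J=0$. As $J_t$ is bounded, $J$ extends continuously to $t=T_*$, with $\min_\zeta J(T_*,\zeta)=0$. Hence $|\mathcal J(T_*)|\lesssim\ep^{1/2}$. Letting $t_1\to T_*$ in \eqref{Jlow}, we get $\min_\zeta J\simeq T_*-t$. Since $|z|\simeq1$ where $J\le\frac12$, we have $\sup_\Omega|w_1|\simeq(T_*-t)^{-1}$ near $T_*$. Now \eqref{rate} follows from Lemma \ref{lem:gnl}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Choose $T\le\delta$ with $3M\le\delta$, and put $r_0=2M$. The function $E$ is then independent of $\phi$ and $\ep$. The map from profiles $v_0$ to radial fields, cut off to $\Omega$, is bounded from $H^l(\R)$ to $H^l(\R^n)$ for $l=1,2$. By interpolation and scaling,
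\[
\|U_0\|_{H^{3/2}}\le C(M)\|\phi\|_{H^{3/2}(\R)}\qquad\text{for small }\ep .
\]
Since $H^{1/2}(\R)$ does not embed into $L^\infty$, we can choose $\phi$ so that the right-hand side is at most $\delta$, while $s_\phi\int_0^TE\dif t\ge2$. Then $\mathcal J(T)\le-1$. For small $\ep$, Proposition \ref{prop:pulse}(ii) forces $T_*\le T$ and gives \eqref{rate}. The remaining claims follow from part (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
For $r_0=\ep^{-1/2}$ and $\ep\to0$ we have, uniformly on each interval $[0,T]$,
\[
E(t)\to e^{-\beta t},\qquad\mathcal J(t)\to1-\frac{s_\phi}\beta(1-e^{-\beta t}).
\]
So (b) follows from Proposition \ref{prop:pulse}(ii), with $T$ larger than the zero of this limit.

Let $s_\phi<\beta$, and put $\mathsf N(t)=\|U(t)\|_{W^{1,\infty}}$. In what follows the constants are independent of $T$ and $\ep$. By Proposition \ref{prop:pulse}, for every $T$ and $\ep\le\ep_0(T)$ we have $T_*>T$ and $\mathsf N(t)\le C_1e^{-\beta t}$ on $[0,T]$. By \eqref{L2}, $\|U(t)\|\lesssim\Gamma\ep^{3/2}$. So \eqref{en2} gives
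\[
\ddt\cE_3+2c_0\cE_3\le C\mathsf N^2\cE_3+C\Gamma^2\ep^3,\qquad\cE_3(0)\lesssim\Gamma^2\ep^{-3}.
\]
Fix $\delta_4\le\delta_0/2$ with $C\delta_4^2\le c_0$. Suppose that $\mathsf N\le\delta_4$ on $[T,t]$. Since $\int_0^T\mathsf N^2\dif t\lesssim1$, we get
\begin{align}\label{H3}
\|U(t)\|_{H^3}^2\lesssim\Gamma^2\big(\ep^{-3}e^{-c_0t}+\ep^3\big).
\end{align}
For $r\ge r_0/4$, the one-dimensional Gagliardo-Nirenberg inequality along rays yields
\[
|U|+|\nabla U|\lesssim\Gamma^{-1}\|U\|^{1/2}\|U\|_{H^3}^{1/2},\qquad\text{so}\qquad|U|+|\nabla U|\le C_2\big(e^{-c_0t/4}+\ep^{3/2}\big).
\]
We fix $T$ so large that $C_1e^{-\beta T}$ and $C_2e^{-c_0T/4}$ are at most $\delta_4/8$.

It remains to treat $r\le r_0/4$. If $t\ge r_0^{1/2}$, the right-hand side of \eqref{H3} tends to zero with $\ep$. Let $t\le r_0^{1/2}$. We multiply \eqref{ent} by $e^{-|x|}$ and absorb $|S_1||u|$ with the help of the dissipation. This gives
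\[
\int e^{-|x|}\eta\dif x\lesssim e^{Ct-r_0},\qquad\text{hence}\qquad\|U(t)\|_{L^2(r\le r_0/2)}^2\lesssim e^{Ct-r_0/2}.
\]
This is smaller than any power of $\ep$. Interpolation with \eqref{H3} on unit balls shows that $|U|+|\nabla U|\to0$ on $r\le r_0/4$, uniformly in $t$.

Thus $\mathsf N(t)\le\delta_4/2$ for small $\ep$. By continuity this bound holds on $[T,T_*)$, and Proposition \ref{prop:en} gives $T_*=\infty$.
\end{proof}

\section{Remark on vanishing shear viscosity}
In case (III) nothing damps the vorticity. We conclude by showing that \eqref{glob} then fails for non-radial data, however small and smooth they are. So the assumption $\mu>0$ in Theorem \ref{th1}(a) is necessary.

\begin{theorem}
Consider case {\rm(III)}, and let $m\ge3$ and $\delta>0$.
\begin{itemize}
\item[(a)] For $n=2$ there is a stationary solution $U\in C_c^\infty$ with $\|U\|_{H^m}\le\delta$ and $\nabla u\not\equiv0$.
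\item[(b)] For $n=3$ there is $U_0\in C_c^\infty$ with $\|U_0\|_{H^m}\le\delta$ for which no solution $U\in C([0,\infty);H^3)$ satisfies $|U|\le\delta_0$ and $\|\nabla u(t)\|\le1/\delta$ for all $t$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $(\varrho,\varphi)$ be polar coordinates in the $(x_1,x_2)$-plane, and let $0\not\equiv f\in C_c^\infty(0,\infty)$. Define $\bar U$ by $\theta=1$, $q=0$, $S_2=0$ and
\[
\rho=\exp\Big(-\frac{\ep^2}R\int_\varrho^\infty\varrho'f(\varrho')^2\dif\varrho'\Big),\qquad u=\ep f(\varrho)\big(-x_2,\ x_1,\ \cos(\varphi-\ep tf(\varrho))\big).
\]
Then $\di u=0$, the pressure balances the centrifugal force, and $u_3$ is transported. So $\bar U$ is an exact solution; it is a circular version of the shear flow of DiPerna and Majda \cite{DM}. Omitting $u_3$ and taking $\ep$ small proves (a).

For (b), let $d=\ep^{-3/2}$ and $U_0=\chi_0(|x_3|/d)\,\bar U(0)$, with $\chi_0$ as in Lemma \ref{lem:mor}. Then $\|U_0\|_{H^m}\lesssim\ep d^{1/2}=\ep^{1/4}$. Let $U$ be a global $H^3$ solution with $|U|\le\delta_0$. On bounded time intervals $\nabla U$ is bounded, so
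\[
\big(\partial_t+\bar u\cdot\nabla+A(\bar U,\nabla)\big)(U-\bar U)=O(|U-\bar U|).
\]
By \eqref{symb}, $A(\bar U,\xi)$ is symmetrized by $\operatorname{diag}(R/\bar\rho,\bar\rho,C_v\bar\rho,k^{-1},\tau_3/\lambda)$. The energy estimate on cones therefore gives $U=\bar U$ for $|x_3|\le d-c_*t$. At $t=d/(2c_*)$ we obtain, for small $\ep$,
\[
\|\nabla u(t)\|\ge c\,\ep^2t\,d^{1/2}\ge c\,\ep^{-1/4}>1/\delta .\qedhere
\]
\end{proof}

We do not know whether, in case (III), non-radial data that are small in $H^3$ can lead to blow-up in finite time.

\end{document}
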